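\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\operatorname{Index}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sfl}{\operatorname{sf}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fM}{\mathfrak M}

\title{Topological charge conservation without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a continuous insulator with a smooth elliptic symbol, the line conductivity is known to equal the index of an operator confined by domain walls, and hence a Fedosov--H\"ormander integral. We prove this topological charge conservation without ellipticity. The resolvent of the symbol need not vanish at infinity: it suffices that it oscillate slowly there. The result holds in every dimension. It allows for flat bands, coefficients that are only uniformly continuous, bounded or unbounded domain walls, and curved or branched defects. It persists under bounded measurable perturbations in an optimal energy window.

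Outside that window, discontinuities modify the conductivity. For two-dimensional first-order systems of constant rank with a straight wall, we identify the correction as a sum of spectral flows attached to the jumps. We evaluate the resulting formulas for shallow water waves, a cold plasma, and a three-dimensional vortex with flat bands.
\end{abstract}

\section{Introduction}

This paper studies the current carried by a line defect in an insulator described by a self-adjoint (pseudo-)differential system $H$ on $L^2(\R^d;\C^n)$. The current is measured by the line conductivity
\begin{equation}\label{eq:sigma}
\sigma_I(H)=\Tr\, i[H,P]\varphi'(H).
\end{equation}
Here $P$ switches from $0$ to $1$ across a hypersurface transverse to the defect, and $\varphi'$ is a probability density supported at energies where the material insulates. The topological charge conservation of Bal \cite[Theorem 4.1]{B23} identifies $2\pi\sigma_I$ with the index of an operator $F$ obtained by adding a domain wall to $H$, and thereby with an explicit integral of the symbol. It holds in every dimension, for smooth symbols all of whose eigenvalues grow like one fixed power of $|(x_1,\dots,x_{d-1},\xi)|$.

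More is known when $d=2$. Elliptic operators with bounded walls are treated in \cite{B22,QB}, and junctions in \cite{BCMQ}. Models of fluids and plasmas are not elliptic, since some of their bands stay bounded as $|\xi|\to\infty$. For the shallow water system, Bal and Yu \cite{BY} showed that the conservation law holds for a Lipschitz Coriolis parameter and computed its violation by jumps. An analogous formula for a cold plasma was inferred from asymptotics and numerics by Frazier and Bal \cite{FB}. The closest work is the recent paper \cite{B26b}. It proves a bulk--interface correspondence for planar differential systems, possibly magnetized, whose principal symbol has constant rank. The coefficients there are smooth and constant outside a strip, and a freezing condition is imposed in the non-elliptic case. Without ellipticity, an index formula is also available for a sufficiently small semiclassical parameter \cite{Faure}. See \cite{DZ,MS} for curved interfaces in other frameworks, and \cite{KS} for a $K$-theoretic treatment of unbounded Hamiltonians.

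Our aim is to remove ellipticity and smoothness from the theorem of \cite{B23} in all dimensions. Ellipticity forces the resolvent $(a_0-i)^{-1}$ of the symbol to vanish at infinity. We only ask that its $\xi$-gradient vanish at large frequencies and that its $x$-gradient vanish far from the defect. The operator may then be modified, also in its principal part, by coefficients that are merely uniformly continuous. These hypotheses are stated in section \ref{sec:charge}.

\medskip

Section \ref{sec:obs} relates $\sigma_I$ to the indices of $F$ and of a Toeplitz operator. No symbols are used there. The trace-class properties follow from a single a priori inequality, which is why rough coefficients are allowed.

\medskip

The main result is Theorem \ref{thm:tcc} in section \ref{sec:tcc}. It contains the conservation law of \cite{B23} and the Fedosov--H\"ormander formula of \cite{QB}. Compared with \cite{B26b}, it needs neither $d=2$, smooth coefficients, a straight wall, constant bulks, nor constant rank. It does not cover the magnetic fields of \cite{B26b}, nor its non-elliptic systems of higher order or with general $x$-dependent kernels.

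\medskip

Section \ref{sec:jump} specializes to first-order systems. Theorem \ref{thm:jump} gives the exact correction caused by the jumps of a straight wall when $d=2$, for a general system of constant rank. Planar boundary and interface problems are also studied in \cite{B26a}. We do not attempt a comparison with that work, which may overlap with Theorem \ref{thm:jump} for sharp interfaces. Section \ref{sec:appli} presents examples, including a proof of the jump formula for the plasma of \cite{FB}. It also shows that slow oscillation cannot be omitted from Theorem \ref{thm:tcc} and that its energy window cannot be enlarged.

\medskip

Several tools are borrowed. The Toeplitz operator and the semiclassical deformation come from \cite{B22,B23}, and the treatment of the classical limit by $C^*$-algebras is in the spirit of \cite{ENN}. Slowly oscillating symbols are classical \cite{Cordes}, as are limits of translates \cite{RRS} and central localization \cite{Douglas}. The small slope of the wall in $F$ plays the same role as the tuning parameter of the Callias-type operators in \cite{SBS}. The step that replaces ellipticity is the cancellation in Lemma \ref{lem:res}.

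\section{Hamiltonians and topological charge}\label{sec:charge}

The symbol classes $S(w)$, the Weyl quantization $\Op_h$ and the product $\sharp_h$ are recalled in Appendix \ref{sec:app}, together with the facts (A1)--(A5) used below.

\paragraph{Geometry.}
The defect is a nonempty closed set $\Gamma\subset\R^d$. For $X=(x,\xi)$, set $\rho(x)={\rm dist}(x,\Gamma)$ and $|X|_\Gamma=\rho(x)+|\xi|$. We call $\{|X|_\Gamma\le R\}$ a \emph{tube}. The current is measured across the zero set of a smooth real function $\tau(x)$ whose derivatives of positive order are bounded. We assume that, for some $c,C,\gamma>0$,
\begin{equation}\label{eq:geom}
\rho(x)+|\tau(x)|\ge c|x|^\gamma-C .
\end{equation}
In \cite{B23}, $\Gamma$ is the $x_d$-axis and $\tau=x_d$.

A \emph{switch function} is a bounded measurable real function on $\R$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$. In \eqref{eq:sigma}, $P=p(\tau)$, where $p$ and $\varphi$ are smooth switch functions and $\varphi$ is nondecreasing.

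\paragraph{Hamiltonians.}
A symbol $b\in S(1)$ is \emph{slowly oscillating}, written $b\in S_{\rm so}$, when
\begin{equation}\label{eq:so}
\lim_{|\xi|\to\infty}\ \sup_x|\nabla_\xi b|=0,\qquad \lim_{\rho(x)\to\infty}\ \sup_\xi|\nabla_x b|=0 .
\end{equation}
We consider the operator and symbol
\begin{equation}\label{eq:H}
H=N^*(\Op a_0+V)N+B,\qquad a=N^*(a_0+V)N,
\end{equation}
where $a_0(X)$, $V(x)$ and $B(x)$ are Hermitian matrices, $B$ is bounded and measurable, and the following hypotheses hold.
\begin{itemize}
\item[(H1)] There are order functions $u,v,w$ and $\epsilon\in(0,1]$ with $1,u,v\le w$ and $uv\le w^{2-\epsilon}$, such that $\nabla_xa_0\in S(u)$, $\nabla_\xi a_0\in S(v)$ and $|(a_0-i)^{-1}|\le C/w$.
\item[(H2)] $(a_0-i)^{-1}$ satisfies \eqref{eq:so}.
\item[(H3)] $V$, $N$ and $N^{-1}$ are bounded and uniformly continuous functions of $x$. The oscillations of $V$ and $N$ on the unit ball centered at $x$ tend to $0$ as $\rho(x)\to\infty$.
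\item[(H4)] Outside some tube, $a(X)$ has no eigenvalue in $I=(E-\delta,E+\delta)$.
\end{itemize}
No growth is imposed on $w$. In particular, (H1) holds with $u=v=w=1$ whenever the derivatives of $a_0$ of positive order are bounded.

\begin{lemma}\label{lem:sa}
Assume (H1). For $0<h\le1$, $\Op_ha_0$ is essentially self-adjoint on the Schwartz space $\mathcal S$. Denote its closure by $H_h^0$. For $\lambda$ large and $z=\pm i\lambda$, set
\[
r=(a_0-z)^{-1},\qquad e_h=(a_0-z)\sharp_hr-1,\qquad e_h'=r\sharp_h(a_0-z)-1 .
\]
Then $r\in S(1/w)$. The maps $h\mapsto e_h,e_h'$ are continuous from $[0,1]$ to $S(1)$ and vanish at $h=0$. The operators $\Op_he_h$ and $\Op_he_h'$ have norm at most $\frac12$, and
\begin{equation}\label{eq:param}
(H_h^0-z)^{-1}=(\Op_hr)(1+\Op_he_h)^{-1}=(1+\Op_he_h')^{-1}\Op_hr .
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\ge1$, we have $|r|\le\min(C/w,1/\lambda)$. Derivatives of $r$ are sums of products $r(\partial^{\alpha_1}a_0)r\cdots(\partial^{\alpha_l}a_0)r$. Hence, uniformly in $\lambda$,
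\[
r\in S((w+\lambda)^{-1}),\qquad \nabla_xr\in S(u(w+\lambda)^{-2}),\qquad \nabla_\xi r\in S(v(w+\lambda)^{-2}).
\]
These weights are order functions with constants independent of $\lambda$, and $uv(w+\lambda)^{-2}\le\lambda^{-\epsilon}$. By \eqref{eq:moyal}, $e_h$ and $e'_h$ are Lipschitz in $h$ with values in $S(1)$ and have seminorms $O(h\lambda^{-\epsilon})$. With (A2), this gives the norm bound for large $\lambda$.

On $\mathcal S$, we have $(\Op_ha_0-z)\Op_hr=1+\Op_he_h$. Thus $(\Op_ha_0\mp i\lambda)\mathcal S$ is dense, which proves essential self-adjointness. This identity and its counterpart for $e_h'$ give \eqref{eq:param}.
\end{proof}

It follows that $H_h:=N^*(H_h^0+V)N$ is self-adjoint on $N^{-1}\mathcal D(H_h^0)$. The precise meaning of \eqref{eq:H} is $H=H_1+B$.

\paragraph{Domain wall and integral formula.}
Fix a smooth nondecreasing switch function $p_0$ such that $m=2p_0-1$ satisfies $t\,m(t)>0$ for $t\ne0$. We confine the remaining direction by setting
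\[
F_\kappa=H-E-i\,m(\kappa\tau):\ \mathcal D(H)\to L^2,\qquad 0<\kappa\le1 .
\]
For a continuous matrix function $b$ on $\R^{2d}$ that is invertible for $|X|\ge R$, define
\begin{equation}\label{eq:Q}
\cQ(b)=-\frac{(d-1)!}{(2\pi i)^d(2d-1)!}\int_{|X|=R}{\rm tr}\,(b^{-1}db)^{2d-1},
\end{equation}
with the orientation $d\xi_1\wedge dx_1\wedge\dots\wedge d\xi_d\wedge dx_d>0$. This number depends only on the homotopy class of $b$ as a map from the sphere to $GL(n,\C)$. If $b$ is not smooth, it is replaced in \eqref{eq:Q} by a close smooth approximation. By (H4) and \eqref{eq:geom}, $a-E-i\tau$ is invertible outside a ball. The \emph{topological charge} is $\cQ(a-E-i\tau)$.

We use the Fedosov--H\"ormander theorem \cite[Theorem 19.3.1]{H} in the following form. If $|\partial^\alpha b|\le C_\alpha\av X^{-|\alpha|}$ for all $\alpha$, and $b$ has a bounded inverse outside a ball, then $\Op b$ is Fredholm on $L^2$ with index $\cQ(b)$.

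\begin{lemma}\label{lem:FH}
Let $b\in S(1)$ satisfy $|b^{-1}|\le2$ for $|X|\ge R$. For $h$ small, every operator within distance $\frac14$ of $\Op_hb$ is Fredholm with index $\cQ(b)$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R^{2d};[0,1])$ equal $1$ near $\{|X|\le R\}$, and let $b'=(1-\chi)b^{-1}$. Both products of $\Op_hb$ and $\Op_hb'$ equal $1-\Op_h\chi+O(h)$, and $\Op_h\chi$ is compact. By (A2), $\Op_hb$ is invertible modulo compact operators, with an inverse of norm at most $2+o(1)$. All the operators in the statement are therefore Fredholm with a common index.

Let $b_0(X)=b(\theta(|X|)X/|X|)$, where $\theta$ is smooth and nondecreasing, $\theta(t)=t$ for $t\le2R$, and $\theta$ is constant for large $t$. Then $b=cb_0$, where $c=1$ for $|X|\le2R$ and $c=bb_0^{-1}$ elsewhere. Since $c,c^{-1}\in S(1)$, the operator $\Op_hc$ is invertible for small $h$, and $\Op_hc\,\Op_hb_0=\Op_hb+O(h)$. The common index is thus that of $\Op_hb_0$. The Fedosov--H\"ormander theorem applies to $b_0(x,h\xi)$, and by homotopy it gives $\cQ(b_0)=\cQ(b)$.
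\end{proof}

\section{Line conductivity and Fredholm indices}\label{sec:obs}

In this section, $H$ is any self-adjoint operator on $L^2(\R^d;\C^n)$ with the two properties below. We write $R_z=(H-z)^{-1}$, $\ad_fT=[f(\tau),T]$ and $I=(E-\delta,E+\delta)$.
\begin{itemize}
\item[(L)] For real $f\in C_b^\infty(\R)$, $f(\tau)$ preserves $\mathcal D(H)$. For each $l\ge1$, the operator $(\ad_f^lH)R_i$ is bounded, uniformly when $f'$ stays in a bounded subset of $C_b^\infty(\R)$.
\item[(G)] For each $\delta'<\delta$, there are $s\ge0$ and a bounded operator $K$ such that $K\av\tau^{-s}$ is trace-class and
\[
\delta'\|\psi\|\le\|(H-E)\psi\|+\|K\psi\|,\qquad\psi\in\mathcal D(H).
\]
\end{itemize}

\begin{lemma}\label{lem:tc}
Assume (L) and (G), and let $g\in C_c^\infty(I)$. Let $\tilde P$ be a switch function of $\tau$, and let $Y$ be a bounded compactly supported function of $\tau$. Then $g(H)Y$, $Yg(H)$, $[g(H),\tilde P]$ and $[H,P]g(H)$ are trace-class.
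\end{lemma}

\begin{proof}
We have $\ad_fR_z=-R_z(\ad_fH)R_z$. Hence $\ad_f^lR_z$ is a combination of products
\[
R_z(\ad_f^{l_1}H)R_z\cdots(\ad_f^{l_j}H)R_z,\qquad j\le l .
\]
By (L), its norm is $O(|{\rm Im}\,z|^{-l-1})$ for bounded $z$. By (A5), $\ad_f^lg(H)$ is bounded, with the same uniformity in $f$ as in (L).

Let $\chi,\chi'$ be functions of $\tau$ supported in two half-lines at distance $L\ge1$. Choose $f$ equal to $0$ on the first and to $L$ on the second, with $f'$ in a fixed bounded subset of $C_b^\infty$. Then
\begin{equation}\label{eq:off}
\chi T\chi'=(-L)^{-l}\chi(\ad_f^lT)\chi' .
\end{equation}
With $\chi_k=1_{[k,k+1)}(\tau)$, this yields $\|\chi_jg(H)\chi_k\|\le C_l\av{j-k}^{-l}$ for all $l$. By Schur's test, $\av\tau^sg(H)\av\tau^{-s}$ is bounded for every $s$.

Choose $\delta''<\delta'<\delta$ with $g$ supported in $[E-\delta'',E+\delta'']$. Then (G) gives
\[
(\delta'-\delta'')\|g(H)\psi\|\le\|Kg(H)\psi\| .
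\]
Thus $g(H)=ZKg(H)$ for a bounded operator $Z$, and
\[
g(H)\av\tau^{-s}=Z\,\big(K\av\tau^{-s}\big)\,\big(\av\tau^sg(H)\av\tau^{-s}\big)
\]
is trace-class. Taking adjoints as well, we obtain the claims on $Y$ and the trace-norm bound $\|\chi_kg(H)\|_1\le C\av k^s$. Consequently, $Tg(H)$ is trace-class whenever $T$ is bounded and $\|T\chi_k\|$ decays faster than any power of $|k|$.

This applies to $T=[g(H),\tilde P]$, because $T\chi_k$ equals $(1-\tilde P)g(H)\chi_k$ for large $k$ and $-\tilde Pg(H)\chi_k$ for large $-k$. Write $g=gg_1$ with $g_1\in C_c^\infty(I)$. In
\[
[g(H),\tilde P]=[g(H),\tilde P]g_1(H)+g(H)[g_1(H),\tilde P],
\]
the first term and the adjoint of the second are then trace-class.

It also applies to $T=[H,P]R_i$. For large $k$, we have $T\chi_k=-(H-i)(1-P)R_i\chi_k$. This is $O(k^{-l})$ by \eqref{eq:off}, since $\ad_f^lR_i$ is $R_i$ times a uniformly bounded operator and $(H-i)(1-P)R_i$ is bounded. For large $-k$, use $P$ in place of $1-P$. Finally, $[H,P]g(H)=T(H-i)g(H)$.
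\end{proof}

Let $\varphi'$ be supported in $I$. Set $W=e^{2\pi i\varphi}-1\in C_c^\infty(I)$, $U=1+W(H)$ and $\tilde P=1_{[0,\infty)}(\tau)$. Let $T$ be the Toeplitz operator $\tilde PU\tilde P$ on the range of $\tilde P$.

\begin{theorem}\label{thm:ind}
Assume (L) and (G). Then $T$, $1+PW(H)$ and, for all small $\kappa$, $F_\kappa$ are Fredholm, and
\[
2\pi\sigma_I(H)=\ind T=\ind(1+PW(H))=\ind F_\kappa .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:tc}, $[U,\tilde P]$ is trace-class. By \cite{ASS}, $T$ is then Fredholm with index $\Tr[U,\tilde P]U^*$. The same lemma shows that $1+PW(H)$ differs from $T\oplus1=1+\tilde PW(H)\tilde P$ by a compact operator. This gives the second equality.

For $Y=P-\tilde P$, we have $[U,Y]U^*=W(H)YU^*+YW(H)^*$. Its trace vanishes by cyclicity, as $U^*W(H)=-W(H)^*$. Thus $\ind T=\Tr[W(H),P]U^*$.

Choose $g,g_1\in C_c^\infty(I)$ with $g_1W=W$ and $gg_1=g_1$. Since $1-g=(1-g)(1-g_1)$,
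\[
\Tr[W(H),P]U^*(1-g(H))=\Tr\,(1-g_1(H))[W(H),P]U^*(1-g(H))=0 .
\]
Since $[H,P]g(H)$ is trace-class, we also have
\[
\Tr[R_z,P]g(H)U^*=-\Tr[H,P]g(H)R_z^2U^* .
\]
We integrate this identity as in (A5); the integrals converge in trace norm. The result is
\[
\ind T=\Tr[H,P]g(H)W'(H)U^*=2\pi i\Tr[H,P]\varphi'(H).
\]

For the last equality, we may assume $E=0$. Let $\varphi_0=\frac12+\frac1\pi\arctan$, so that $e^{2\pi i\varphi_0(t)}=(t-i)/(t+i)$. For $s,\theta\in[0,1]$, set
\begin{equation}\label{eq:Theta}
\Theta_s(\theta,t)=1-\theta+\theta\,e^{2\pi i((1-s)\varphi_0(t)+s\varphi(t))} .
\end{equation}
This function tends to $1$ as $|t|\to\infty$. It can vanish only if $\theta=\frac12$ and $t$ lies in the convex hull of $\{0\}\cup{\rm supp}\,\varphi'$. If $g\in C_c^\infty(I)$ is real and equals $1$ on that hull, then
\[
|\Theta_s|^2+\theta(1-\theta)g(t)^2\ge c>0 .
\]
Let $P_\kappa=p_0(\kappa\tau)$ and $G_s=1-P_\kappa+P_\kappa\Theta_s(1,H)$. Then
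\[
G_0=F_\kappa(H+i)^{-1},\qquad G_1=1+P_\kappa W(H).
\]
Applying (L) to $f=\kappa^{-1}p_0(\kappa\,\cdot)$ gives $\|[P_\kappa,R_{\pm i}]\|=O(\kappa)$. Hence $P_\kappa$ commutes with all $C_0$ functions of $H$ in the $C^*$-algebra of bounded families modulo those that tend to $0$ with $\kappa$. The joint functional calculus in that algebra shows that, for small $\kappa$,
\[
G_s^*G_s+g(H)P_\kappa(1-P_\kappa)g(H)\ge c/2,
\]
and likewise for $G_sG_s^*$. The bound is uniform in $s$, because $G_s$ is Lipschitz in $s$ uniformly in $\kappa$. The added term is compact by Lemma \ref{lem:tc}. So $G_s$ is a continuous path of Fredholm operators, and $\ind F_\kappa=\ind G_1=\ind T$.
\end{proof}

\section{Conservation of the topological charge}\label{sec:tcc}

We can now state the main result.

\begin{theorem}\label{thm:tcc}
Let $d\ge1$, and let $H$ and $a$ be given by \eqref{eq:H}. Assume (H1)--(H4) and $\beta:=\|B\|_\infty<\delta$. Let $\varphi'$ be supported in $(E-\delta+\beta,E+\delta-\beta)$. Then $[H,P]\varphi'(H)$ is trace-class, $T$ is Fredholm, $F_\kappa$ is Fredholm for all small $\kappa$, and
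\[
2\pi\sigma_I(H)=\ind T=\ind F_\kappa=\cQ(a-E-i\tau).
\]
\end{theorem}

The proof deforms $H_1$ into $H_h$ with $h$ small. We need to show that functions of $H_h$ supported in $I$ are localized near tubes and norm continuous in $h$. We first introduce algebras that encode these properties.

Let $S_0$ consist of the $b\in S(1)$ that tend to $0$ as $|X|_\Gamma\to\infty$. By interpolation, their derivatives do so too. Cutoffs built from a mollification of $\rho$ show that symbols supported in tubes are dense in $S_0$. As $\av{|X|_\Gamma}^{-1}$ is an order function, $S_0$ is a two-sided ideal of $(S(1),\sharp_h)$. Let $\cJ$ be the norm closure of $\Op S_0$.

We work in the $C^*$-algebra of bounded families $(T_h)_{0<h\le1}$ of operators. Let $\fJ$ consist of the norm continuous, $\cJ$-valued families that tend to $0$ as $h\to0$. Let $\fM$ consist of the families that multiply $\fJ$ into itself on both sides. It is a unital $C^*$-subalgebra, so it contains the bounded inverses of its elements, and $\fJ$ is a closed ideal in it. Finally, let $\cB$ be the closure of $S_{\rm so}$ in the supremum norm.

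\begin{lemma}\label{lem:alg}
(i) Let $h\mapsto b_h$ be continuous from $[0,1]$ to $S(1)$. Then $(\Op_hb_h)\in\fM$. If all $b_h$ lie in $S_0$, this family is $\cJ$-valued and norm continuous on $(0,1]$. If moreover $b_0=0$, it belongs to $\fJ$.

(ii) The map $b\mapsto(\Op_hb)$ on $S_{\rm so}$ induces a unital $*$-homomorphism $q:\cB\to\fM/\fJ$. The functions $V$, $N$ and $N^{-1}$ lie in $\cB$, and $q$ maps each to the class of the corresponding constant family.
\end{lemma}

\begin{proof}
(i) The symbols $b_h(x,h\xi)$ are bounded in $S(1)$ and depend continuously on $h$ in $S(\av\xi)$. A symbol $j\in S(1)$ supported in a tube lies in $S(\av\xi^{-1})$. Hence both products of $\Op_hb_h$ with $\Op j$ are norm continuous and $\cJ$-valued. By density, this remains true with any element of $\cJ$ in place of $\Op j$, which proves the first claim. Also, $h\mapsto j(x,h\xi)$ is continuous from $(0,1]$ to $S_0$. The other claims follow by density and (A2).

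(ii) Let $b,c\in S_{\rm so}$ and $|X_k|_\Gamma\to\infty$. Along a subsequence, either $|\xi_k|\to\infty$ or $\rho(x_k)\to\infty$, and the translates $b(X_k+\cdot)$ and $c(X_k+\cdot)$ converge as in (A4). By \eqref{eq:so}, the two limits are both independent of $\xi$ or both independent of $x$. Their $\sharp_h$ product is then their pointwise product. Thus $b\sharp_hc-bc\in S_0$, and by \eqref{eq:moyal} and (i), $q$ is a $*$-homomorphism on $S_{\rm so}$.

For $C>\|b\|_\infty$, the symbol $c=(C^2-b^*b)^{1/2}$ lies in $S_{\rm so}$, so that $C^2-q(b)^*q(b)=q(c)^2\ge0$. Hence $q$ is contractive and extends to $\cB$. By (H3), mollifications of $V$, $N$ and $N^{-1}$ lie in $S_{\rm so}$ and converge uniformly. This proves the last claim.
\end{proof}

In the presence of flat bands, the remainder $e_h$ of Lemma \ref{lem:sa} need not vanish at infinity. The next lemma rests on the fact that $r\sharp_he_h$ does.

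\begin{lemma}\label{lem:res}
Assume (H1)--(H3) and let $g\in C_0(\R)$. Then $g(a)\in\cB$, and the family $(g(H_h))$ lies in $\fM$ with class $q(g(a))$.
\end{lemma}

\begin{proof}
By the Stone--Weierstrass theorem, it suffices to treat $g(t)=(t-z)^{-1}$, with $z=i\lambda$ as in Lemma \ref{lem:sa}.

We start with $V=0$ and $N=1$. The matrix $\Lambda=(a_0-i)r$ is bounded, and $\nabla r=\Lambda\,\nabla[(a_0-i)^{-1}]\,\Lambda$. Hence $r\in S_{\rm so}$. By \eqref{eq:param},
\[
(H^0_h-z)^{-1}-\Op_hr=-(1+\Op_he_h')^{-1}\Op_h(r\sharp_he_h).
\]
By Lemma \ref{lem:alg}(i), the right-hand side lies in $\fJ$ provided that
\begin{equation}\label{eq:key}
r\sharp_he_h\in S_0 .
\end{equation}
Let $|X_k|_\Gamma\to\infty$. We show that $(r\sharp_he_h)(X_k)\to0$ along a subsequence. If $w(X_k)$ is unbounded, this follows from $r\sharp_he_h\in S(1/w)$. Otherwise, by (A4), we may assume that the translates of $r$, $\nabla a_0$ and $e_h$ by $X_k$ converge. Denote by $r_\infty$, $\alpha_j$ and $e_\infty$ the limits for $r$, $\partial_{\xi_j}a_0$ and $e_h$.

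For fixed $X$ and $X'$, we have
\[
r(X_k+X')=r(X_k+X)\big[1+\big(a_0(X_k+X)-a_0(X_k+X')\big)r(X_k+X')\big],
\]
and the bracket is bounded in $k$. Hence the range of $r_\infty(X')$ lies in that of $r_\infty(X)$, so this range is independent of $X$. Let $\Pi$ be the orthogonal projector onto it. As a limit of normal matrices, $r_\infty(X)$ is normal. Therefore $r_\infty=\Pi r_\infty\Pi$, and $r_\infty(X)$ is invertible on the range of $\Pi$.

Suppose that $|\xi_k|\to\infty$ along a subsequence. Then $0=\partial_{\xi_j}r_\infty=-r_\infty\alpha_jr_\infty$, so that $\Pi\alpha_j\Pi=0$. Since $\Pi$ is constant, \eqref{eq:moyal} gives
\[
\Pi e_\infty=\frac1{2i}\sum_j\int_0^h(\Pi\alpha_j\Pi)\sharp_t\partial_{x_j}r_\infty\,dt=0 .
\]
Hence $r_\infty\sharp_he_\infty=r_\infty\sharp_h(\Pi e_\infty)=0$. If instead $\rho(x_k)\to\infty$, the same argument applies with $x$ and $\xi$ exchanged. This proves \eqref{eq:key}.

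In the general case, let $R^0=(H_h^0-z)^{-1}$ and $Y=V+z-z(NN^*)^{-1}\in\cB$. Then
\[
H_h-z=N^*(1+YR^0)(H_h^0-z)N .
\]
So $1+YR^0$ is invertible, and its inverse $1-YN(H_h-z)^{-1}N^*$ is bounded uniformly in $h$. Thus
\[
(H_h-z)^{-1}=N^{-1}R^0(1+YR^0)^{-1}(N^*)^{-1}
\]
belongs to $\fM$. The same computation for matrices gives $(a-z)^{-1}=N^{-1}r(1+Yr)^{-1}(N^*)^{-1}\in\cB$. Applying $q$ concludes the proof.
\end{proof}

\begin{lemma}\label{lem:G}
A self-adjoint operator $H$ with $g(H)\in\cJ$ for all $g\in C_c(I)$ satisfies (G).
\end{lemma}

\begin{proof}
Let $0<\delta'<\delta''<\delta$, and let $g\in C_c(I;[0,1])$ equal $1$ on $[E-\delta'',E+\delta'']$. Then
\[
\delta''\|\psi\|\le\|(H-E)\psi\|+\delta''\|g(H)\psi\| .
\]
Choose $j\in S(1)$ supported in a tube with $\|g(H)-\Op j\|\le1-\delta'/\delta''$. The inequality in (G) holds with $K=\delta''\Op j$. The symbol of $K\av\tau^{-s}$ lies in $S(\av{|X|_\Gamma}^{-s}\av\tau^{-s})$. By \eqref{eq:geom} and (A3), this operator is trace-class for large $s$.
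\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tcc}]
We first verify (L). By \eqref{eq:moyal}, the symbol of $\ad_f\Op_hc$ is bilinear in $\nabla(f\circ\tau)$ and $\nabla_\xi c$. By induction, $\ad_f^l\Op_ha_0$ has a symbol in $S(w)$ for $l\ge1$, with the uniformity required in (L). By \eqref{eq:param} and $r\in S(1/w)$, such operators are bounded for the graph norm of $H^0_h$. Since $f(\tau)$ preserves the core $\mathcal S$, (L) holds for $H_h^0$. It then holds for $H_h$ and $H_1+tB$, because $f(\tau)$ commutes with $N$, $V$ and $B$.

Let $g\in C_c(I)$ and $\eta>0$. By (H4), $g(a)\in\cB$ is supported in a tube. There is therefore $j\in S(1)$, supported in a tube, with $\|g(a)-j\|_\infty<\eta$. By Lemma \ref{lem:res} and the contractivity of $q$, there is $(J_h)\in\fJ$ such that
\begin{equation}\label{eq:approx}
\sup_{0<h\le1}\|g(H_h)-\Op_hj-J_h\|<\eta .
\end{equation}
Since $\eta$ is arbitrary, Lemma \ref{lem:alg}(i) shows that $g(H_h)$ lies in $\cJ$ and is norm continuous in $h\in(0,1]$. By Lemma \ref{lem:G}, every $H_h$ satisfies (G). By the triangle inequality, $H_1+tB$ satisfies (G) for $0\le t\le1$, with $\delta-\beta$ in place of $\delta$.

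Theorem \ref{thm:ind} thus applies to all these operators. It gives every assertion except the last equality, and allows us to take $P=p_0(\tau)$. The Fredholm operators $1+PW(H_1+tB)$ and $1+PW(H_h)$ are norm continuous in $t$ and $h$. Hence
\[
2\pi\sigma_I(H)=\ind(1+PW(H_h)),\qquad0<h\le1 .
\]
The symbol $1+PW(a)$ is unitary wherever $P\in\{0,1\}$ or $W(a)=0$. By \eqref{eq:geom}, this is the case outside a ball. Take $g=W$ and $\eta=\frac15$ in \eqref{eq:approx}, and set $b=1+Pj$. Since $P\Op_hj=\Op_h(Pj)+O(h)$ and $J_h\to0$, Lemma \ref{lem:FH} yields
\[
2\pi\sigma_I(H)=\cQ(b)=\cQ(1+PW(a)).
\]
Finally, assume $E=0$ without loss of generality. The symbols $\Theta_s(P,a)$ defined by \eqref{eq:Theta} are invertible outside a fixed ball. They deform $1+PW(a)$ into $(a-im(\tau))(a+i)^{-1}$. The second factor is invertible everywhere, so it is homotopic to $1$ on spheres. The first is homotopic to $a-i\tau$ by linear interpolation, since $m(\tau)$ has the sign of $\tau$.
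\end{proof}

\section{First-order systems and discontinuous walls}\label{sec:jump}

For linear symbols, (H2) is an algebraic condition. It says that the modes in the kernel of the principal symbol have zero group velocity.

\begin{lemma}\label{lem:lin}
Let $A$ be a linear map from $\R^p$ to the Hermitian matrices, and let $\Pi(\omega)$ be the orthogonal projector onto $\ker A(\omega)$. The gradient of $r=(A-i)^{-1}$ vanishes at infinity if and only if
\begin{equation}\label{eq:flat}
\Pi(\omega)A(\eta)\Pi(\omega)=0\qquad\text{for all }\omega\ne0\text{ and all }\eta .
\end{equation}
This holds when the rank of $A(\omega)$ is constant for $\omega\ne0$.
\end{lemma}

\begin{proof}
The derivative of $r$ in the direction $\eta$ is $-rA(\eta)r$, and $r(t\omega)\to i\Pi(\omega)$ as $t\to\infty$. This proves necessity.

Conversely, let $|\xi_k|\to\infty$. Along a subsequence, $\xi_k/|\xi_k|\to\omega$ and $r(\xi_k)\to r_\infty$. As $Ar$ is bounded, $A(\omega)r_\infty=0$. As $r_\infty$ is normal, $r_\infty=\Pi(\omega)r_\infty\Pi(\omega)$. Then \eqref{eq:flat} gives $r_\infty A(\eta)r_\infty=0$.

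If the rank is constant, $\Pi$ is smooth away from $0$. Differentiating $A\Pi=0$ and multiplying by $\Pi$ on the left gives \eqref{eq:flat}.
\end{proof}

Thus Theorem \ref{thm:tcc} applies to $N^*(A(D)+V)N$, with $D=-i\nabla$, under \eqref{eq:flat}, (H3) and (H4). Condition \eqref{eq:flat} is strictly weaker than constant rank, as $\big(\begin{smallmatrix}\xi_1&\xi_2\\ \xi_2&0\end{smallmatrix}\big)$ shows.

\paragraph{Walls with jumps.}
Now let $d=2$, $y=x_1$, $\Gamma=\{y=0\}$ and $\tau=x_2$, and let $A(\xi)$ have constant rank. Fix $y_1<\dots<y_J$. A \emph{profile} is a Hermitian function $V(y)$ that is continuous on $[-\infty,\infty]$ except at the $y_j$, where it has one-sided limits. Let $V^j$ be the step function equal to $V(y_j^\pm)$ for $\pm(y-y_j)>0$.

For an orthogonal projector $\Pi$, denote by $V_\Pi$ the compression of $V$ to the range of $\Pi$. We extend $g(V_\Pi)$ by $0$ on the orthogonal complement. For $k\ne0$, let $\Pi_k=\Pi(D_y,k)$, a projector on $L^2(\R;\C^n)$. To the $j$th jump we attach the two bounded self-adjoint operators
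\[
L_j^\pm[V]=(V^j)_{\Pi_{\pm1}} .
\]
Up to translation, they depend only on $A$ and on the two one-sided limits of $V$ at $y_j$. We write $\sfl$ for the spectral flow through $E$, with upward crossings counted positively \cite{BLP}.

\begin{theorem}\label{thm:jump}
Let $(V_t)_{0\le t\le1}$ be a path of profiles, continuous in the supremum norm, such that $V_0$ has no jumps and each $A(\xi)+V_t(y)$ satisfies (H4). Then the spectrum of $L_j^\pm[V_t]$ in $I$ is discrete.

Let $H=A(D)+V_1$, and let $\varphi'$ be supported in an open interval $I'\subset I$ that is centered at $E$ and contains no eigenvalue of any $L_j^\pm[V_1]$. Then $[H,P]\varphi'(H)$ is trace-class and, for small $\kappa$,
\[
2\pi\sigma_I(H)=\ind F_\kappa=\cQ(A+V_0-E-ix_2)+\sum_{j=1}^J\Big(\sfl\big(t\mapsto L_j^+[V_t]\big)-\sfl\big(t\mapsto L_j^-[V_t]\big)\Big).
\]
\end{theorem}

\begin{proof}
Let $\hat H_t(k)=A(D_y,k)+V_t$, and omit $t$ for now. Throughout, $g\in C_c(I)$.

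\emph{Large frequencies.} Constant rank gives $(A(\xi)-i)^{-1}=i\Pi(\xi)+O(|\xi|^{-1})$. For any orthogonal projector, $i\Pi(1+iV\Pi)^{-1}=(V_\Pi-i)^{-1}\Pi$. With $R^0=(A(D_y,k)-i)^{-1}$, we have $(\hat H(k)-i)^{-1}=R^0(1+VR^0)^{-1}$. By the Stone--Weierstrass theorem,
\begin{equation}\label{eq:hf}
\|g(\hat H(k))-g(V_{\Pi_k})\|\to0\qquad\text{as }|k|\to\infty .
\end{equation}
The same argument for matrices, combined with (H4), shows that
\begin{equation}\label{eq:gaps}
g\big(V(y^\pm)_{\Pi(\xi)}\big)=0\quad(y\in[-\infty,\infty],\ \xi\ne0),\qquad g(A(\xi)+V(\pm\infty))=0 .
\end{equation}
The symbols of $\Pi_{\pm1}-\Pi(1,0)$ and of $R^0-i\Pi(1,0)$ lie in $C_0(\R)$. For $f\in C_0(\R)$, the product of $f(D_y)$ with a bounded function vanishing at infinity is compact, and so is its commutator with $1_{y>y_j}$. (Approximate $f$ by Schwartz functions and inspect the kernels.) Hence $\Pi_{\pm1}$ commutes with $1_{y>y_j}$ modulo compact operators. Then \eqref{eq:gaps} shows that $g(L_j^\pm)$ is compact, which is the first claim.

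\emph{Localization.} Consider either the Calkin algebra, or the algebra of bounded families indexed by $k$ modulo those that tend to $0$ as $k\to+\infty$ (or $-\infty$). In it, let $\mathcal A$ be the commutant of the scalar functions in $C([-\infty,\infty])$. By Schur's lemma, an irreducible representation $\pi$ of $\mathcal A$ evaluates these functions at some point $y_\pi$. Then $\pi(V)=\pi(V')$ for any two profiles whose difference tends to $0$ at $y_\pi$. An element of $\mathcal A$ vanishes if every such $\pi$ annihilates it.

In the Calkin algebra, with $k$ fixed, $R^0$ belongs to $\mathcal A$. If $y_\pi=\pm\infty$, we may replace $V$ by $V(\pm\infty)$ in $\pi(g(\hat H(k)))$. If $y_\pi$ is finite, we may replace $R^0$ by $i\Pi(1,0)$. Both cases give $0$ by \eqref{eq:gaps}. So $g(\hat H(k))$ is compact.

In the algebra of families, $\Pi_k=\Pi(D_y/|k|,\pm1)$ belongs to $\mathcal A$, by \eqref{eq:moyal} with $h=1/|k|$. Let $V'$ be $V$ or one of the $V^j$. If $V'$ is continuous at $y_\pi$, it may be replaced by a constant, and $\pi(g(V'_{\Pi_k}))=0$ by \eqref{eq:gaps}. If $y_\pi=y_j$, then $\pi(V)=\pi(V^j)$. Thus $g(V_{\Pi_k})-\sum_jg((V^j)_{\Pi_k})$ vanishes in $\mathcal A$. Let $U_{jk}$ be the unitary dilation that concentrates at $y_j$ by the factor $|k|$. With \eqref{eq:hf}, we obtain
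\begin{equation}\label{eq:conv}
\Big\|g(\hat H_t(k))-\sum_jU_{jk}\,g(L_j^\pm[V_t])\,U_{jk}^*\Big\|\to0\qquad\text{as }k\to\pm\infty .
\end{equation}
Both terms are continuous in $t$ uniformly in $k$, so the convergence is uniform in $t$.

\emph{Spectral flows.} For $j\ne l$, $U_{jk}^*U_{lk}$ tends weakly to $0$. The compact operators in the sum \eqref{eq:conv} are therefore asymptotically orthogonal. It follows that the eigenvalues of $\hat H_t(k)$ converge, locally in $I$, with multiplicities and uniformly in $t$, to those of $\bigoplus_jL_j^\pm[V_t]$. At $t=0$ and $t=1$, the latter operator has no spectrum in $I'$. For large $R$, we conclude that
\begin{equation}\label{eq:sides}
\sfl\big(t\mapsto\hat H_t(\pm R)\big)=\sum_j\sfl\big(t\mapsto L_j^\pm[V_t]\big).
\end{equation}
For $t\in\{0,1\}$ and $g\in C_c(I')$, the map $k\mapsto g(\hat H_t(k))$ is continuous, compact-valued and compactly supported. Hence $g(A(D)+V_t)$ is a norm limit of operators with symbols in $C_c^\infty(\R^3_{y,\xi})$, and it lies in $\cJ$. Property (L) is immediate for $A(D)+V_t$. By Lemma \ref{lem:G}, Theorem \ref{thm:ind} applies on $I'$.

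Here $T$ is a Wiener--Hopf operator with symbol $k\mapsto e^{2\pi i\varphi(\hat H_t(k))}$, a finite-rank perturbation of $1$. Its index is the winding number of the determinant of this symbol \cite{GK}, which is the spectral flow of $k\mapsto\hat H_t(k)$ over $[-R,R]$; see also \cite{B22}. The spectral flow around the boundary of $[-R,R]\times[0,1]$ vanishes. Combining this with \eqref{eq:sides}, and with Theorem \ref{thm:tcc} at $t=0$, gives the formula.
\end{proof}

\section{Applications}\label{sec:appli}

Unless stated otherwise, $\Gamma$ is the $x_d$-axis and $\tau=x_d$.

\paragraph{Elliptic operators.}
The symbols of order $\nu>0$ in \cite{B23} satisfy (H1) with
\[
w=\av{x_1,\dots,x_{d-1},\xi}^\nu,\qquad u=w/\av x,\qquad v=w/\av\xi .
\]
Since $w\to\infty$ as $|X|_\Gamma\to\infty$, (H2) holds, and (H4) holds for every $\delta$. The last domain wall in \cite{B23} has the sign of $x_d$, so the integral there is $\cQ(a-ix_d)$. We recover \cite[Theorem 4.1]{B23}, now with an arbitrary bounded measurable potential $B$.

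Uniformly elliptic symbols in $S^\nu_{1,0}$ satisfy (H1) with $u=w=\av\xi^\nu$ and $v=\av\xi^{\nu-1}$. They satisfy (H2) when $\av\xi^{-\nu}\nabla_xa_0\to0$ uniformly as $\rho\to\infty$. This extends the formula of \cite{QB} to all $d$, all $\Gamma$, and slowly varying bulks.

The growth rates in $x$ and $\xi$ need not match. The $p$-wave symbol
\[
\xi_1\sigma_1+\xi_2\sigma_2+(|\xi|^2-x_1)\sigma_3
\]
is regularized in \cite[section 6]{B23}. It satisfies our hypotheses as it stands, with $w=\av{\xi,|\xi|^2-x_1}$, $u=1$ and $v=\av\xi$.

\paragraph{A three-dimensional vortex with flat bands.}
Let $\mu(x_1,x_2)\in\R^2$ be uniformly continuous and satisfy $\mu_1+i\mu_2=e^{il\theta}$ outside a disk, where $\theta$ is the polar angle. The Dirac symbol
\[
b=\sigma_1\otimes(\xi\cdot\sigma)+\mu_1\sigma_2\otimes1+\mu_2\sigma_3\otimes1
\]
has charge $-l$ \cite[section 6]{B23}. The symbol $a=b\otimes1+1\otimes b$ has eigenvalues $\pm2|(\xi,\mu)|$ and a flat band of multiplicity $8$ at $0$. Its principal part has constant rank, so Theorem \ref{thm:tcc} applies with $I=(0,2)$.

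The charge is an additive function of the class in $\tilde K(S^4)$ of the eigenbundle above $E$, over a large sphere in $\{x_3=0\}$. If this bundle has class $2+\zeta$ in $K(S^4)$ for $b$, it has class $(2+\zeta)^2=4+4\zeta$ for $a$. Hence $2\pi\sigma_I=-4l$.

\paragraph{Shallow water waves.}
For a wave speed $c(x)$ and a Coriolis parameter $f(x)$, consider
\[
H=\begin{pmatrix}0&D_1c&D_2c\\ cD_1&0&-if\\ cD_2&if&0\end{pmatrix}.
\]
This has the form \eqref{eq:H}, with $N={\rm diag}(1,c,c)$ and $a_0=A(\xi)$ of constant rank. The eigenvalues of $a$ are $0$ and $\pm(c^2|\xi|^2+f^2)^{1/2}$.

Let $\Gamma$ and $\tau$ be any pair satisfying \eqref{eq:geom}. Assume that $c$, $c^{-1}$ and $f$ are as in (H3), and that $|f|\ge f_0>0$ for large $\rho$. For $\varphi'$ supported in $(0,f_0)$, we obtain
\[
2\pi\sigma_I(H)=2\times\big(\text{winding number of }f+i\tau\text{ on a large circle}\big).
\]
Indeed, let $\Phi$ be the symbol $a-E-ix_2$ for $c=1$ and $f=x_1$. It has $\cQ(\Phi)=2$ \cite{B22,B23} and is invertible off the convex set $\{x_2=0,\ |(x_1,\xi)|\le E\}$. In general, $a-E-i\tau=\Phi\circ\Psi$ with $\Psi(X)=(f,\tau,c\xi)$, and $\Psi$ avoids that set on large spheres. So $\cQ$ is multiplied by the Brouwer degree of $\Psi$, which is the stated winding number.

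Next, let $c=1$ and let $f(y)$ be a profile with $f(\pm\infty)=\pm f_0$ and jumps $[f]_j$. For $s=\pm1$, the range of $\Pi_s$ consists of the vectors $(0,s\psi,i\psi')$ with $\psi\in H^1(\R)$. The quadratic form of $L_j^s$ is
\[
s\int f^j\,(|\psi|^2)'\,dy=-s[f]_j|\psi(y_j)|^2 .
\]
The supremum of $|\psi(y_j)|^2/\|\psi\|_{H^1}^2$ is $\frac12$, so the only nonzero eigenvalue of $L^s_j$ is $-s[f]_j/2$. We apply Theorem \ref{thm:jump} to the linear path from a continuous profile with the same limits. Near any $E\in(0,f_0)$ other than the $|[f]_j|/2$,
\[
2\pi\sigma_I(H)=2-\#\{j:[f]_j>2E\}+\#\{j:[f]_j<-2E\},
\]
in agreement with \cite{BY}.

This shows that the window in Theorem \ref{thm:tcc} is optimal. Take a continuous $f$ equal to $\pm f_0$ near $\pm\infty$, and $I=(0,f_0)$. A compactly supported perturbation $B$ of norm $\beta<f_0/2$ can create a single jump of size $2\beta$. The conductivity $2\pi\sigma_I$ then equals $2$ on $(\beta,f_0-\beta)$, but equals $1$ on $(0,\beta)$.

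\paragraph{Cold plasma.}
The transverse magnetic model of \cite{FB} acts on $(\mathbf v,\mathbf e,b)\in\C^2\times\C^2\times\C$ by
\[
H(\mathbf v,\mathbf e,b)=\big(\Omega(y)\Sigma\mathbf v+i\omega_p\mathbf e,\ \ -i\omega_p\mathbf v+(-D_1b,D_2b),\ \ -D_1\mathbf e_1+D_2\mathbf e_2\big),\qquad\Sigma=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\]
Here $\omega_p>0$, $\Omega$ is a scalar profile, and vectors list their component along the wall first. For constant $\Omega$, $V_{\Pi(\xi)}$ has eigenvalues $0$ and $\pm(\omega_p^2+\Omega^2)^{1/2}$.

Let $\bar I\subset(0,\infty)$ lie in a gap of both bulks and avoid $[\omega_p,(\omega_p^2+\|\Omega\|_\infty^2)^{1/2}]$. Let $\Omega_0$ be continuous, with the same limits at $\pm\infty$ as $\Omega$ and with $\|\Omega_0\|_\infty\le\|\Omega\|_\infty$. Then (H4) holds along the linear path from $\Omega_0$ to $\Omega$.

Consider a jump from $\Omega_-$ to $\Omega_+$, placed at $y=0$. The range of $\Pi_s$ is given by $b=0$ and $\mathbf e=(s\phi,D_y\phi)$ with $\phi\in H^1(\R)$, while $\mathbf v$ is arbitrary. Let $G_\pm$ be the space of such $\mathbf e$ with $\phi\in H_0^1(\R_\pm)$, and let
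\[
\mathbf f_\pm=(s,\pm i)e^{-|y|}1_{\R_\pm},\qquad\text{so that}\qquad\Sigma\mathbf f_\pm=\mp s\,\mathbf f_\pm .
\]
Integration by parts gives the orthogonal decompositions $L^2(\R_\pm;\C^2)=G_\pm\oplus\Sigma G_\pm\oplus\C\mathbf f_\pm$ for $\mathbf v$, and $G_+\oplus G_-\oplus\C(\mathbf f_++\mathbf f_-)$ for $\mathbf e$.

On the subspace $\mathbf v\in G_\pm\oplus\Sigma G_\pm$, $\mathbf e\in G_\pm$, the operator $L^s$ has spectrum $\{0\}\cup\{\lambda:\lambda^2=\omega_p^2+\Omega_\pm^2\}$, which avoids $I$. On the remaining three dimensions, it is unitarily equivalent to $sM$, where
\[
M=\begin{pmatrix}0&\omega_p/\sqrt2&\omega_p/\sqrt2\\ \omega_p/\sqrt2&-\Omega_+&0\\ \omega_p/\sqrt2&0&\Omega_-\end{pmatrix}.
\]
The spectrum of $M$ is symmetric when $\Omega_+=\Omega_-$. Let $M_j$ be the matrix of the $j$th jump and $\cQ_0$ the charge of the continuous wall $\Omega_0$. Near any $E\in I$ such that neither $E$ nor $-E$ is an eigenvalue of an $M_j$, Theorem \ref{thm:jump} yields
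\[
2\pi\sigma_I(H)=\cQ_0+\sum_j\Big(\#\{\text{eigenvalues of }M_j\text{ above }E\}-\#\{\text{eigenvalues of }M_j\text{ below }{-E}\}\Big).
\]
The moduli of the eigenvalues of $M_j$ are the three thresholds found in \cite[(8)]{FB}.

\paragraph{Failure without slow oscillation.}
Let $d=2$, $n=1$, $I=(-\frac12,\frac12)$, and
\[
a=a_0=1+16\,p_0(\xi_2)\,e^{-3(x_1^2+\xi_1^2)} .
\]
All hypotheses of Theorem \ref{thm:tcc} hold, except the first limit in \eqref{eq:so}. Since $a\ge1$, the charge is $0$. By Mehler's formula, the Weyl quantization of $e^{-3(x_1^2+\xi_1^2)}$ has eigenvalue $\frac14(-\frac12)^l$ on the $l$th Hermite function. Thus $H$ is the direct sum of the Fourier multipliers
\[
1+4(-\tfrac12)^lp_0(D_2),\qquad l\ge0 .
\]
Only the branch $l=1$ meets $I$, and it decreases from $1$ to $-1$. Hence $2\pi\sigma_I=-1$, and (H2) cannot be omitted.

\appendix
\section{Symbols, Weyl calculus and functional calculus}\label{sec:app}

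We write $\av X=(1+|X|^2)^{1/2}$. An \emph{order function} is a positive function on $\R^{2d}$ such that $w(X)\le C\av{X-X'}^lw(X')$ for some $C$ and $l$. The class $S(w)$ consists of the smooth matrix functions with $|\partial^\alpha b|\le C_\alpha w$ for all $\alpha$. For $0<h\le1$,
\[
(\Op_hb)\psi(x)=(2\pi)^{-d}\int e^{i(x-x')\cdot\xi}\,b\big(\tfrac{x+x'}2,h\xi\big)\psi(x')\,dx'd\xi,\qquad\Op=\Op_1 .
\]
These operators act on $\mathcal S$ and $\mathcal S'$, and the formal adjoint of $\Op_hb$ is $\Op_hb^*$. We use the following results of \cite[Chapters 7--9]{DS} and their direct consequences.

\medskip\noindent{\bf (A1) Composition.}
We have $\Op_hb\,\Op_hc=\Op_h(b\sharp_hc)$, where
\[
b\sharp_hc=e^{\frac h{2i}(\partial_\xi\cdot\partial_{x'}-\partial_x\cdot\partial_{\xi'})}b(X)c(X')\big|_{X'=X} .
\]
The product is continuous from $S(w_1)\times S(w_2)$ to $S(w_1w_2)$, uniformly in $h\in[0,1]$. The bounds depend on $w_1$ and $w_2$ only through their constants $C$ and $l$. Differentiating in $h$ gives
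\begin{equation}\label{eq:moyal}
b\sharp_hc=bc+\frac1{2i}\sum_j\int_0^h\big(\partial_{\xi_j}b\,\sharp_t\,\partial_{x_j}c-\partial_{x_j}b\,\sharp_t\,\partial_{\xi_j}c\big)\,dt .
\end{equation}

\medskip\noindent{\bf (A2) Boundedness.}
The map $\Op_h$ is continuous from $S(1)$ to the bounded operators on $L^2$, uniformly in $h$. Squaring the quantization of $(C^2-b^*b)^{1/2}$, for $C>\|b\|_\infty$, gives $\limsup_{h\to0}\|\Op_hb\|\le\|b\|_\infty$.

\medskip\noindent{\bf (A3) Trace-class operators.}
If $b\in S(\av X^{-2d-1})$, then $\Op_hb$ is trace-class.

\medskip\noindent{\bf (A4) Limits of translates.}
By the Arzel\`a--Ascoli theorem, a bounded sequence in $S(\av X^l)$ has a subsequence that converges in $S(\av X^{l+1})$. This applies to $b(X_k+\cdot)$ when $b\in S(w)$ and $w(X_k)$ is bounded. The products $\sharp_t$ commute with translations and, by (A1), with such limits, uniformly in $t$.

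\medskip\noindent{\bf (A5) Helffer--Sj\"ostrand formula.}
Every $g\in C_c^\infty(\R)$ has an extension $\tilde g\in C_c^\infty(\C)$ with $\bar\partial\tilde g=O(|{\rm Im}\,z|^l)$ for all $l$. For self-adjoint $H$,
\[
g(H)=\frac1\pi\int_\C\bar\partial\tilde g(z)\,(H-z)^{-1}d^2z,\qquad g'(H)=-\frac1\pi\int_\C\bar\partial\tilde g(z)\,(H-z)^{-2}d^2z .
\]

\end{document}
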